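\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\en}{\mathfrak e}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\osc}{osc}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.4em}
\title{Exact quantization of homogeneous varieties}
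\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the coordinate ring of every irreducible algebraic cone of
dimension $d$, with arbitrary singularities, has a graded inner product in
which the coordinate operators satisfy $\sum_j[Z_j^*,Z_j]=dI$. It is unique up
to a scalar among inner products polynomially equivalent to the Fock quotient
norm. The same holds for all graded torsion-free modules of rank one. The
homogeneous Arveson--Douglas theorem bounds these commutators in the quotient
norm. The exact identity is the equation proposed for curves by Cornalba and
Taylor and in all dimensions by Bhattacharya and Kontsevich.

The proof has three steps. Bergman spaces of functions and of top-degree forms
provide an exact subsolution and an exact supersolution. An isoperimetric
principle for operators on these spaces gives a Harnack-type estimate that is
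insensitive to singularities. This estimate controls finite-dimensional
Dirichlet problems uniformly in the truncation degree.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem and the main theorem}
Let $S=\C[z_1,\ldots,z_n]$, and let $N=\bigoplus_{k\ge0}N_k$ be a finitely
generated graded $S$-module. A \emph{metric} on $N$ is an inner product $h$ for
which the spaces $N_k$ are mutually orthogonal. We abbreviate $h(f,f)$ to
$h(f)$. Multiplication by $z_j$ is denoted by $Z_j$. Its adjoint maps $N_{k+1}$
to $N_k$, so the operators
\[
 \Gamma_h=\sum_jZ_j^*Z_j,\qquad R_h=\sum_jZ_jZ_j^*,\qquad
 \mu_h=\Gamma_h-R_h=\sum_j[Z_j^*,Z_j]
\]
act on each $N_k$, and no question of domains arises.

The Fock metric $\|z^\alpha\|^2=\alpha!$ on $S$ has $\mu=nI$. Writing $N$ as a
quotient of a graded free module gives it a \emph{Fock quotient metric}. For
quotients of $S\otimes\C^r$ this is $k!$ times the Drury--Arveson metric in
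degree $k$. Two metrics are \emph{polynomially equivalent} if, for some $a$,
their ratio on $N_k$ lies between $(k+2)^{-a}$ and $(k+2)^a$ for every $k$. A
metric is \emph{tame} if it is polynomially equivalent to a Fock quotient
metric. The choice of presentation is immaterial (Lemma~\ref{lem:tame}).

In this normalization, the homogeneous Arveson--Douglas theorem of
Ding--Fang--Tang \cite{DFT} and Bruce--Dor-On \cite{BD} says that the
commutators $[Z_i^*,Z_j]$ are bounded in the Fock quotient metric. A trace
computation \cite[\S2]{DFT} shows that the average eigenvalue of $\mu$ on $N_k$
tends to the dimension $d$ of the support. Thus the canonical relation of Fock
space survives on a variety up to a bounded error of asymptotic mean zero. We
ask whether a change of metric removes the error:
\begin{equation}\label{eq:main}
 \sum_{j=1}^n[Z_j^*,Z_j]=d\,I .
\end{equation}
This is a nonlinear equation for an infinite sequence of positive matrices.
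Multiplying the metric by $\hbar^k$ in degree $k$ replaces its right side by
$\hbar dI$.

\begin{mainthm}\label{thm:A}
Let $V\subset\C^n$ be an irreducible algebraic cone of dimension $d\ge1$, with
coordinate ring $A$. Let $M$ be a finitely generated graded torsion-free
$A$-module of rank one, for instance $M=A$. Then $M$ has a tame metric
satisfying \eqref{eq:main}. Any two such metrics are proportional.
\end{mainthm}

There is no hypothesis on the singularities of $V$. In particular, every
irreducible projective variety with a given embedding determines a
distinguished commuting tuple. The next theorem identifies its classical limit.
After a shift of degrees, $M$ is a homogeneous ideal of $A$. Let $m$ be
$\pi^{-d}$ times the volume measure of $V$, and put
\[
 h^-(f)=\int_V|f|^2e^{-|z|^2}\,dm .
\]
The coordinate operators on $(M,h^-)$ are the Berezin--Toeplitz quantization of
the coordinates. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm.

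\begin{mainthm}\label{thm:B}
Let $h=h^-(e^s\cdot,\cdot)$ be a tame solution of \eqref{eq:main} on $M$. Let
$Z_j'=e^{s/2}Z_je^{-s/2}$ be its coordinate operators, carried unitarily to
$(M,h^-)$. Then
\begin{gather}
 \|R_h|_{M_k}\|=k+O(k^{4/5}),\label{eq:row}\\
 \sum_j\|(Z_j'-Z_j)|_{M_{\le k}}\|_2^2=O(k^{d-1}\log^2k).\label{eq:HS}
\end{gather}
\end{mainthm}

Since $\dim M_{\le k}$ has order $k^d$, the correction $Z'-Z$ tends to zero in
mean square, although $Z$ itself has size $\sqrt k$.

\subsection{Historical developments}
In finite dimensions, equations of the type \eqref{eq:main} are King's moment
map equations for quiver representations \cite{King}. The infinite-dimensional
equation on $\C^2$ describes the noncommutative instantons of Nekrasov and
Schwarz \cite{NS,Nek}. Cornalba and Taylor \cite{CT} posed it on the functions
of a holomorphic curve, where its solutions are static membranes in matrix
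theory, and solved it perturbatively in $\hbar$ using Bergman projections.
Particular curves are studied in \cite{AHK,FH}.

Arnlind, Hoppe and Kontsevich \cite{AHK} asked which finitely generated
$S$-modules admit a solution. Bhattacharya and Kontsevich \cite[\S2]{BK}
recorded Nekrasov's existence and uniqueness conjecture for torsion-free
sheaves on $\C^n$. They also proposed its extension, with right side
$\hbar dI$, to pure sheaves of dimension $d$ and a suitable condition at
infinity. Theorem~\ref{thm:A} establishes this extension for graded sheaves of
rank one on irreducible cones, with tameness as the condition at infinity. We
know of no earlier general existence theorem on proper subvarieties of
dimension at least two.

The commutator estimates conjectured by Arveson and Douglas \cite{Arv,Dou} are
now known for all polynomial submodules \cite{DFT,BD,DFT2}. They concern one
prescribed metric. They suggested the question and the class of tame metrics,
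but our proof does not use them. It borrows the exhaustion by Dirichlet
problems from Hermitian Yang--Mills theory \cite{Don}, the level-set iteration
of De Giorgi \cite{DG}, and the covering argument of Allard and Michael--Simon
\cite{All,MS}. Menne and Scharrer \cite{MeS} developed that argument for
diffuse measures such as ours. The new point is that these methods can be
applied to the spectral projections of an unknown metric.

We do not treat nonhomogeneous varieties or higher rank. We also do not prove
that the individual commutators of the solution are bounded.

\subsection{The proof in three steps}
In Step 1 we show that $H^-=(M,h^-)$ satisfies $\mu\ge d$. The module $\Omega$
of square-integrable holomorphic $d$-forms on $V$ has a natural metric $h^+$,
and $H^+=(\Omega,h^+)$ satisfies $\mu\le d$. Both inequalities are exact,
whatever the singularities. This agrees with the half-form correction found in
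\cite{CT}. The two metrics are only polynomially equivalent, however, so they
do not trap a solution between them.

In Step 2 we prove the following substitute.

\begin{mainthm}\label{thm:C}
There is $c>0$ with the following property for all large $k$. Let $H=H^\pm$,
and let $h=h^\pm(e^{\pm y}\cdot,\cdot)$ be a metric on $H_{\le k}$ with
$\pm(\mu_h-d)\ge0$ in degrees at most $k-1$. Suppose that $y\le0$, that
$0<\Lambda\le k^{1/100}$, and that at least a quarter of the eigenvalues of $y$
on $H_{\le k/4}$ are at most $-\Lambda$. Then $y\le-c\Lambda$ on $H_{\le k/32}$.
\end{mainthm}

In an eigenbasis of $y$, the inequality for $\mu_h$ becomes an elliptic
inequality on a weighted graph. The graph depends on $y$, so we need an
isoperimetric inequality valid in every basis. We obtain it by attaching to an
operator a measure on $V$ whose first variation is controlled by commutators.

In Step 3 we solve \eqref{eq:main} below degree $K$ with boundary value $h^-$.
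The solution is within a power of $K$ of both Bergman metrics.
Theorem~\ref{thm:C} improves this to a power of $k$ in degree $k$, uniformly in
$K$, and we pass to the limit.

\medskip\noindent\textbf{Notation.}
Constants $c,C>0$ may depend on $V$, $M$ and fixed auxiliary choices, but not
on degrees. An operator is \emph{graded} if it preserves degrees. The norm of a
tuple is the square root of the sum of the squared norms of its entries.

\section{Graded metrics and comparison}

We use the formula
\begin{equation}\label{eq:mu}
 h(\mu_hf,f)=\sum_j\Bigl(h(z_jf)-\sup_{g\ne0}\frac{|h(f,z_jg)|^2}{h(g)}\Bigr).
\end{equation}
It shows that the inequality $\mu\ge d$ passes to submodules.

\begin{lemma}\label{lem:comparison}
Let $h,h'$ be metrics on $N_{\le K}$, and suppose that $\lambda=\max h/h'$ is
attained at $f\in N_k$ with $k<K$. Then
$h(\mu_hf,f)\le\lambda h'(\mu_{h'}f,f)$. If $\mu_h\ge d\ge\mu_{h'}$ in degrees
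below $K$, the maximum is also attained in degree $K$.
\end{lemma}
\begin{proof}
We have $h(f,\cdot)=\lambda h'(f,\cdot)$ and $h\le\lambda h'$. Hence the first
term of \eqref{eq:mu} is at most $\lambda$ times its counterpart for $h'$, and
the second is at least $\lambda$ times its counterpart. Under the additional
hypothesis equality must hold, and some $z_jf$ is nonzero. The maximum is then
attained at $z_jf$, and we repeat the argument.
\end{proof}

\begin{lemma}\label{lem:dirichlet}
For large $K$, every inner product on $M_K$ extends to a metric on $M_{\le K}$
with $\mu_h=d$ in degrees below $K$.
\end{lemma}
\begin{proof}
Fix bases and consider the Kempf--Ness functional
\[
 \sum_{k<K}\bigl(\tr\Gamma_h|_{M_k}+d\log\det h|_{M_k}\bigr).
\]
Let $\lambda_k$ be the least eigenvalue of $h|_{M_k}$. Since $f\mapsto(z_jf)_j$
is injective, $\tr\Gamma_h|_{M_k}\ge c\lambda_{k+1}/\lambda_k$. Also
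$\log\det h|_{M_k}\ge\dim M_k\log\lambda_k$. As $\lambda_K$ is fixed, the
$\lambda_k$ are bounded below on sublevel sets, and then the determinants are
bounded above. So a minimum exists. The derivative along
$h((1+\eps x)\cdot,\cdot)$, for self-adjoint $x$ on $M_k$, is
$\tr x(R_h-\Gamma_h+d)$, and it vanishes at the minimum.
\end{proof}

We use two forms of the Ehrenpreis--Palamodov theorem, for the weight $|z|$
\cite[\S\S7.6--7.7]{Hor}, \cite[Chapter 8]{Bj}. Put
$\|u\|_{(a)}=\sup_{\C^n}|u|e^{-|z|}(1+|z|)^{-a}$. Given a polynomial matrix $P$
and an irreducible variety $V$, there are $a$ and $C$ such that:
\begin{enumerate}
\item every polynomial vector $F$ in the image of $P$ equals $Pu$, with $u$
entire and $\|u\|_{(a)}\le C\|F\|_{(0)}$;
\item every polynomial $f$ agrees on $V$ with an entire $F$ satisfying
$\|F\|_{(a)}\le C\sup_V|f|e^{-|z|}$.
\end{enumerate}

\begin{lemma}\label{lem:tame}
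Tameness is independent of the presentation, and it passes to graded submodules
and quotients. On $A_k$, tame norms are polynomially equivalent to
$\sqrt{k!}\,\sup\{|f(z)|:z\in V,\ |z|=1\}$.
\end{lemma}
\begin{proof}
A graded homomorphism lifts to a polynomial matrix between free modules, so it
is polynomially bounded for Fock quotient metrics. This gives independence of
the presentation, and the assertion for quotients follows.

The Fock norm on $S_k$ is polynomially equivalent to $\sqrt{k!}$ times the
supremum on the unit sphere. Apply (i) and (ii) to homogeneous data of degree
$k$, and extract homogeneous components by Cauchy's estimate at radius $k$.
This gives homogeneous division and extension with polynomial loss. Division by
the generators of a submodule together with the relations of the ambient module
proves the assertion for submodules. Extension proves the last assertion.
\end{proof}

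\section{Step 1: Two Bergman metrics}

Remove from $V$ a homogeneous hypersurface section containing the origin and
the singular locus. The remainder $V^\circ$ is a connected Stein manifold. Let
$\Omega$ be the span of the homogeneous holomorphic $d$-forms on $V^\circ$ that
are square integrable against $e^{-|z|^2}$, and let $h^+$ be their $L^2$
metric. By the circle action, $\Omega$ is dense in the space of all such
square-integrable holomorphic forms.

For $e\in H^\pm$, we write $|e|$ for the pointwise norm \emph{including} the
factor $e^{-|z|^2/2}$. Thus $\|e\|^2=\int|e|^2dm$.

\begin{proposition}\label{prop:bergman}
After a shift of degrees, $\Omega$ is isomorphic to a nonzero graded submodule
of $M$. Both $h^+$ and $h^-$ are tame. For $H=H^\pm$ there is a constant
$\kappa$ such that, for each unit vector $e\in H_k$, the function $|z|^2$ has
the gamma distribution of parameter $k+\kappa$ under $|e|^2m$. In particular
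$\Gamma=k+\kappa$ on $H_k$. Moreover,
\begin{equation}\label{eq:dim}
 \dim H_{\le k}=\frac{\deg V}{d!}k^d+O(k^{d-1}),\qquad
 m\{|z|^2<k\}=\frac{\deg V}{d!}k^d .
\end{equation}
\end{proposition}
\begin{proof}
Let $X$ be a resolution of the projective variety of $V$, and let $L$ be the
pullback of $\mathcal O(1)$. Locally write $z=t\,g(\xi)$, with coordinates $\xi$
on $X$. A form of weight $k$ is $\sigma(\xi)t^{k-1}dt\wedge d\xi$. Integration
in $t$ shows that it is square integrable exactly when $k\ge1$ and
$\sigma\in H^0(X,K_X\otimes L^k)$. Its squared norm is then a fixed multiple of
$(k-1)!\int_X|\sigma|^2$. The same integration gives the gamma distribution,
for functions as well as forms.

The direct image of $K_X$ is coherent and torsion-free of rank one. Hence
$\Omega$ is a finitely generated torsion-free module of rank one, and
multiplication by a fixed meromorphic section embeds it in $M$. The formulas
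\eqref{eq:dim} are the Hilbert polynomial and the volume of a cone.

Fix a line bundle $E$ on $X$ and a nonzero holomorphic section $g$ of a vector
bundle. For smooth metrics and $\sigma\in H^0(X,E\otimes L^k)$, we have
\[
 \sup|\sigma|^2\le Ck^C\int_X|\sigma|^2|g|^2 .
\]
Indeed, Cauchy's estimate gives $|\sigma|\ge c\sup|\sigma|$ on a ball of radius
$c/k$ about a maximum point. The integral of $|g|^2$ over that ball is at least
$ck^{-C}$, because $g$ has bounded vanishing order. Apply this to the Jacobian
of $X\to\mathbb P^{n-1}$, and to the numerator and denominator of the
meromorphic section. It follows that both norms are polynomially equivalent to
the supremum norm of Lemma~\ref{lem:tame}.
\end{proof}

From now on $\Omega\subset M$ has the grading of $M$. Let $\Pi$ project the
ambient $L^2$ space onto the closure of $H$. For a function $\varphi$, put
$T_\varphi=\Pi\varphi\Pi$ and $B_\varphi=(1-\Pi)\varphi\Pi$. Then
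\begin{equation}\label{eq:hankel}
 \mu=\sum_jB_{\bar z_j}^*B_{\bar z_j}\ge0 .
\end{equation}
Let $\nabla_j$ and $\bar\nabla_j$ be the projections of $\partial/\partial z_j$
and $\partial/\partial\bar z_j$ onto the tangent spaces of $V^\circ$. For smooth
$Y:\C^n\to\C^n$, define
\[
 \dv Y=\sum_j\bar\nabla_jY_j .
\]
Thus $\dv\bar z=d$. When $\sum Y_j\,\partial/\partial\bar z_j$ is tangent to
$V^\circ$, this is its intrinsic divergence.

\begin{proposition}\label{prop:sign}
On $H^\pm$ the operator $D=\pm(d-\mu)$ is nonnegative, and
$\tr D|_{H_{\le k}}\le Ck^{d-1}$. For $e\in H$ and $Y\in C_c^\infty(\C^n,\C^n)$,
\begin{equation}\label{eq:div}
 \Bigl|\sum_j\langle B_{Y_j}e,B_{\bar z_j}e\rangle-\int\dv Y\,|e|^2dm\Bigr|
 \le C\langle De,e\rangle^{1/2}\bigl(\Lip(Y)\|e\|+\|B_Ye\|\bigr).
\end{equation}
\end{proposition}
\begin{proof}
On $H^+$, H\"ormander's estimate for $(d,1)$-forms on the Stein K\"ahler
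manifold $V^\circ$ \cite[VIII.6]{Dem} gives
$\|B_\varphi e\|^2\le\int|\bar\partial\varphi|^2|e|^2dm$. So the form
\[
 Q(\varphi,\psi)=\int\langle\bar\partial\varphi,\bar\partial\psi\rangle|e|^2dm
 -\langle B_\varphi e,B_\psi e\rangle
\]
is nonnegative. We have $\sum_jQ(\bar z_j,\bar z_j)=\langle De,e\rangle$ and
$Q(Y_j,Y_j)\le C\Lip(Y)^2\|e\|^2$. Now \eqref{eq:div} is the Cauchy--Schwarz
inequality for $Q$.

On $H^-$, let $e$ be the polynomial $f$, and put
$g_j=-e^{|z|^2}\nabla_j(fe^{-|z|^2})$. Stokes' theorem holds on the analytic set
$V$ \cite[III.2]{Dem}. Therefore
$\langle\varphi,g_j\rangle=\langle\bar\nabla_j\varphi,f\rangle$ for smooth
$\varphi$ on $\C^n$ with polynomially growing derivatives. It follows that
\[
 g_j\perp H,\qquad \sum_j\langle\bar z_jf,g_j\rangle=d\|e\|^2,\qquad
 \sum_j\langle Y_jf,g_j\rangle=\int\dv Y\,|e|^2dm .
\]
The complex Laplacian on $V^\circ$ of $|f|^2e^{-|z|^2}$ is
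$(\sum|g_j|^2-d|f|^2)e^{-|z|^2}$, and its integral vanishes. Hence
$\sum\|g_j\|^2=d\|e\|^2$, and
\[
 \sum_j\|B_{\bar z_j}f-g_j\|^2=\langle(\mu-d)e,e\rangle .
\]
This proves $D\ge0$. The expression on the left of \eqref{eq:div} is
$|\sum_j\langle B_{Y_j}f,B_{\bar z_j}f-g_j\rangle|$, so \eqref{eq:div} follows.

Finally, $\tr R|_{H_l}=\tr\Gamma|_{H_{l-1}}$. Thus
$\tr\mu|_{H_{\le k}}=(k+\kappa)\dim H_k=d\dim H_{\le k}+O(k^{d-1})$.
\end{proof}

\section{Step 2: An isoperimetric principle for operators}

In this section $H=H^\pm$, and $x$ is a graded operator of finite rank with
$0\le x\le1$. Choose a homogeneous orthonormal eigenbasis $e_b$, with
eigenvalues $x_b$. Let $P_x$ be the range projection of $x$, and define
\[
 \beta_x=\sum_bx_b|e_b|^2,\qquad \nu_x=\beta_x\,m,\qquad
 \en(x)=\|[Z,x]\|_2^2+\tr(P_xD).
\]
The measure $\nu_x$ has mass $\tr x$. Extend $x$ by zero to $L^2$. Its integral
kernel satisfies
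\[
 |x(z,w)|^2\le\beta_x(z)\beta_x(w),\qquad
 \int|x(z,w)|^2dm(z)=\beta_{x^2}(w).
\]

\subsection{First variation}
\begin{lemma}\label{lem:variation}
We have
\begin{equation}\label{eq:moment}
 \iint|z-w|^2|x(z,w)|^2\,dm\,dm\le\en(x)+d\tr x^2 .
\end{equation}
If $\rank x\le q$ and $\en(x)\le q$, then for $Y\in C_c^\infty$,
\begin{gather}
 \|[T_Y,x]\|_2+\|B_Yx\|_2\le C\Lip(Y)q^{1/2},\label{eq:lip}\\
 \Bigl|\int\dv Y\,d\nu_x-\sum_j\tr(T_{Y_j}[Z_j,x])\Bigr|
 \le C\Lip(Y)(q\,\en(x))^{1/2}.\label{eq:first}
\end{gather}
\end{lemma}
\begin{proof}
The left side of \eqref{eq:moment} is $\sum_j\|z_jx-xz_j\|_2^2$, computed on
$L^2$. Splitting $L^2$ by $\Pi$ and using \eqref{eq:hankel}, we find that it
equals $\|[Z,x]\|_2^2+\tr(x\mu x)$. This proves \eqref{eq:moment}. The kernel
of $Yx-xY$ is $(Y(z)-Y(w))x(z,w)$, which gives \eqref{eq:lip}. Finally,
\[
 \tr(T_{Y_j}[Z_j,x])=\tr\bigl(x[T_{Y_j},Z_j]\bigr)
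 =\sum_bx_b\langle B_{Y_j}e_b,B_{\bar z_j}e_b\rangle .
\]
Apply \eqref{eq:div} to each $e_b$, and use Cauchy--Schwarz and \eqref{eq:lip}.
\end{proof}

We say that a finite measure $\nu$ on $V^\circ$ has \emph{variation
$(\alpha_0,\alpha_1)$ in} an open set $U\subset\C^n$ if
\[
 \Bigl|\int\dv Y\,d\nu\Bigr|\le\alpha_0\|Y\|_\infty+\alpha_1\Lip(Y)
 \qquad(Y\in C_c^\infty(U,\C^n)).
\]
Fix a smooth nonincreasing $\gamma$, equal to $1$ on $[0,1]$ and to $0$ on
$[2,\infty)$. Put
\[
 \Theta_a(r)=r^{-2d}\int\gamma(|z-a|/r)\,d\nu(z),\qquad
 Y_{a,r}=(\bar z-\bar a)\gamma(|z-a|/r).
\]
Since $\gamma'\le0$, we have $\dv Y_{a,r}\ge d\gamma+|z-a|\gamma'/(2r)$. This
gives the monotonicity inequality
\begin{equation}\label{eq:monotone}
 -\Theta_a'(r)\le2r^{-2d-1}\int\dv Y_{a,r}\,d\nu .
\end{equation}

\begin{lemma}\label{lem:cover}
Let $\nu$ have variation $(\alpha_0,\alpha_1)$ in $U$. Let $0<\rho_0<\rho_1$,
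$\theta>0$ and $0<\eps<1$. Let $\mathcal B$ be a Borel set of points $a$ such
that $B(a,3\rho_1)\subset U$, $\Theta_a(\rho_0)\ge\theta$, and
$\Theta_a\le(1-\eps)\theta$ on $[\rho_1,10\rho_1]$. Then
\[
 \nu(\mathcal B)\le C\eps^{-1}
 \bigl(\rho_1\alpha_0+(1+\log(\rho_1/\rho_0))\alpha_1\bigr).
\]
\end{lemma}
\begin{proof}
By the Hahn--Banach and Riesz theorems, there are positive measures $\sigma_i$
of mass at most $C\alpha_i$ with
$|\int\dv Y\,d\nu|\le\int|Y|\,d\sigma_0+\int|\nabla Y|\,d\sigma_1$. Put
$L=1+\log(\rho_1/\rho_0)$ and $\sigma=\rho_1\sigma_0+L\sigma_1$. By
\eqref{eq:monotone},
\[
 -\Theta_a'(r)\le Cr^{-2d}\sigma(B(a,2r))\Bigl(\frac1{\rho_1}+\frac1{Lr}\Bigr).
\]
For $a\in\mathcal B$, integrate from the last radius in $[\rho_0,\rho_1]$ at
which $\Theta_a\ge\theta$ up to $\rho_1$. We find an $r$ in that range with
$\sigma(B(a,2r))\ge c\eps\theta r^{2d}$. Since $\Theta_a(10r)\le\theta$, we also
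have $\nu(B(a,10r))\le C\theta r^{2d}$. Vitali's covering lemma gives
$\nu(\mathcal B)\le C\eps^{-1}\sigma(U)$.
\end{proof}

\subsection{Operators of small rank}
\begin{proposition}\label{prop:small}
Let $k\ge2$, $\alpha\ge1$ and $1\le q\le k^d$. Suppose that $\rank x\le q$, that
$\en(x)\le k^{-3/4}q$, and that $\nu_x$ has variation
$(\alpha k^{-1/2}q,\,Ck^{-1/4}q)$ in $\C^n$. Then
\[
 \tr x^2\le C\alpha\,q\,(q/k^d)^{1/(5d)} .
\]
\end{proposition}
\begin{proof}
Put $\eta=(q/k^d)^{1/(2d+1)}$, $\rho_0=\sqrt{2d}$, and
$\mathcal B=\{w:\nu_x(B(w,\rho_0))\ge\eta\}$. Split
$\tr x^2=\iint|x(z,w)|^2$ into three parts. By \eqref{eq:moment}, the part with
$|z-w|\ge\rho_0$ is at most $\en(x)+\frac12\tr x^2$. The part with
$w\in\mathcal B$ is at most $\nu_x(\mathcal B)$. The rest is at most
$\eta\tr x$. Hence
\[
 \tfrac12\tr x^2\le\en(x)+\eta q+\nu_x(\mathcal B).
\]
Apply Lemma~\ref{lem:cover} with $\theta=\eta\rho_0^{-2d}$, $\eps=1/2$ and
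$\rho_1=\rho_0(2q/\eta)^{1/(2d)}=C\eta\sqrt k$. This gives
$\nu_x(\mathcal B)\le C\alpha\eta q+Cqk^{-1/4}\log k$. To finish, note that
$k^{-1/5}\le(q/k^d)^{1/(5d)}$.
\end{proof}

\subsection{Operators of large rank}
Irreducibility and rank one enter through the next two results. Put
$c_\gamma=\pi^{-d}\int_{\C^d}\gamma(|\zeta|)\,d\zeta$, and fix $\rho_0>0$ with
$e^{-4\rho_0^2}>0.95$.

\begin{lemma}\label{lem:local}
Let $\mathcal K\subset V^\circ$ be compact. For large $k$, all
$w\in\sqrt k\,\mathcal K$ and all $e\in H$,
\[
 0.9\|e\|^2\le\frac1{c_\gamma\rho_0^{2d}}\int\gamma\Bigl(\frac{|z-w|}{\rho_0}\Bigr)|e|^2dm
 +\int(|z-w|^2-d)|e|^2dm .
\]
\end{lemma}
\begin{proof}
First consider an entire function $F$ in the Fock space of $\C^d$, with $w=0$.
The second term on the right is the quadratic form of the number operator, so
it is at least $\|F\|^2-|F(0)|^2$. The first is at least $0.95|F(0)|^2$ by the
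mean value inequality. Their sum is at least $0.95\|F\|^2$.

Suppose that the lemma fails for unit vectors $e_k$ and points $w_k$, with
$k\to\infty$. Along a subsequence, $V-w_k$ converges smoothly on compact sets
to a $d$-plane. Multiply $e_k$ by $e^{-\langle z,w_k\rangle+|w_k|^2/2}$ and, for
$H^+$, divide by the volume form of that plane. By Montel's theorem we may
assume that $|e_k|^2m$ converges locally to $|F|^2e^{-|\zeta|^2}\pi^{-d}d\zeta$,
with $F$ entire. The remaining mass $1-\|F\|^2$ escapes to the region where
$|z-w_k|^2-d\ge1$. The lower limit of the right side is therefore at least
$0.95\|F\|^2+1-\|F\|^2\ge0.95$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:large}
Let $k\to\infty$ along a sequence, and let $x=x_k$ be supported in degrees at
most $k$. Assume that:
\begin{enumerate}
\item $\en(x)=o(k^d)$;
\item $x$ has $o(k^d)$ eigenvalues in $(0,1)$ on $H_{\le k/3}$;
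\item $\nu_x$ has variation $(o(k^{d-1/2}),O(k^{d-1/4}))$ in $\{|z|^2<k/4\}$;
\item the rank of $x$ on $H_{\le k/4}$ is at most $\frac34\dim H_{\le k/4}$.
\end{enumerate}
Then the rank of $x$ on $H_{\le k/16}$ is $o(k^d)$.
\end{proposition}
\begin{proof}
Let $\hat\nu_k$ be the image of $k^{-d}\nu_x$ under $z\mapsto z/\sqrt k$. We may
assume that $\hat\nu_k$ converges weakly to $\hat\nu$ on $U=\{|z|<1/2\}$. By
(iii), $\int\dv Y\,d\hat\nu_k\to0$ for every test field in $U$. Using tangent
fields and connectedness, we get $\hat\nu=\theta m$ on $V^\circ\cap U$ for a
constant $\theta$. By \eqref{eq:monotone}, the density ratios of $\hat\nu$ are
nondecreasing in the radius. So $\hat\nu(B(a,r))\le Cr^{2d}$ locally in $U$, and
$\hat\nu$ does not charge $V\setminus V^\circ$. Concentration of the gamma
distribution, \eqref{eq:dim} and (iv) now give $\theta\le3/4$.

Fix a compact $\mathcal K\subset V^\circ\cap U$, and put
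\[
 \mathcal B_k=\{w\in\sqrt k\,\mathcal K:\Theta_w(\rho_0)\ge0.8c_\gamma\},
\]
with densities taken for $\nu_x$. Let $\rho_1$ be a small fixed multiple of
$\sqrt k$. By weak convergence, $\Theta_w\le0.77c_\gamma$ on
$[\rho_1,10\rho_1]$ for all $w\in\sqrt k\,\mathcal K$ and large $k$.
Lemma~\ref{lem:cover} and (iii) give $\nu_x(\mathcal B_k)=o(k^d)$.

Let $\chi$ be the function of the degree that is $1$ up to $k/16$, is $0$ from
$k/8$ on, and is linear between. Put $x'=\chi x$. Then
$\en(x')\le2\en(x)+Ck^{d-1}=o(k^d)$ and
$|x'(z,w)|^2\le\beta_x(z)\beta_{\chi^2x}(w)$. Define
\[
 \xi(w)=\int(|z-w|^2-d)|x'(z,w)|^2dm(z).
\]
By \eqref{eq:moment}, $\int\xi\,dm\le o(k^d)$. Everywhere we have
$\xi\ge-d\beta_{x'^2}$. On $\sqrt k\,\mathcal K\setminus\mathcal B_k$,
Lemma~\ref{lem:local} applied to $x'(\cdot,w)$ gives
$0.9\beta_{x'^2}\le0.8\beta_{\chi^2x}+\xi$. Integrating, we obtain
\[
 0.9\tr x'^2\le0.8\tr(\chi^2x)+o(k^d)
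 +(d+1)\,\nu_{x'^2}\bigl(V\setminus\sqrt k\,\mathcal K\bigr).
\]
The measure $\nu_{x'^2}\le\nu_x$ has mass $o(1)$ outside $\{|z|^2\le k/5\}$.
Since $\hat\nu$ does not charge $V\setminus V^\circ$, enlarging $\mathcal K$
makes the last term an arbitrarily small multiple of $k^d$. By (ii),
$\tr(\chi^2x)=\tr x'^2+o(k^d)$. Hence $\tr x'^2=o(k^d)$, and (ii) finishes the
proof.
\end{proof}

\section{Subsolutions and the proof of Theorem~\ref{thm:C}}\label{sec:sub}

Let $Z'$ be a tuple of operators of degree one on $H$, and let $y$ be a graded
self-adjoint operator on $H_{\le k}$. Choose a homogeneous orthonormal
eigenbasis $e_b$ of $y$. An \emph{edge} $b\to a$ is a pair with
$\deg e_a=\deg e_b+1$. Its weight is
$w_{ab}=\sum_j|\langle Z_j'e_b,e_a\rangle|^2$, and on it we write
$\Delta f=f_a-f_b$. Let $J(t)$ be either $e^t-1$ or $1-e^{-t}$. We call $y$ a
\emph{subsolution} if, for every $b$ of degree at most $k-1$,
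\begin{equation}\label{eq:sub}
 \sum_{b\to a}w_{ab}J(y_a-y_b)-\sum_{c\to b}w_{bc}J(y_b-y_c)\ge D_b' .
\end{equation}
We work in either of two settings. The second is needed only for uniqueness.
\begin{itemize}
\item[(E)] $Z'=Z$, $D_b'=\langle De_b,e_b\rangle$, and $q_0=0$.
\item[(P)] $H=H^-$, $D_b'=0$, and $q_0=k^{d-1/5}$. Here $Z'$ is a fixed tuple
that satisfies \eqref{eq:HS} and has norm $O(\sqrt{l+1})$ on $H_l$.
\end{itemize}
In both settings the total weight at a vertex is at most $Ck$.

For a metric $h=\langle e^s\cdot,\cdot\rangle$, the diagonal entries of $\mu_h$
in an eigenbasis of $s$ are
\begin{equation}\label{eq:diag}
 \sum_{b\to a}w_{ab}e^{s_a-s_b}-\sum_{c\to b}w_{bc}e^{s_b-s_c}.
\end{equation}
Subtracting the same expression with $s=0$ shows that the operator $y$ of
Theorem~\ref{thm:C} is a subsolution in setting (E). Here $J(t)=e^t-1$ for
$H^+$, and $J(t)=1-e^{-t}$ for $H^-$.

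For a threshold $t$, put $u=(y-t)_+$. Let $p(t,l)$ be the number of eigenvalues
greater than $t$ on $H_{\le l}$, and define
\[
 G(l)=\sum_{\text{edges in }H_{\le l}}w\,J(\Delta y)\Delta u
 +\sum_{\deg e_b\le l}u_bD_b' .
\]
All terms are nonnegative, and
$J(\Delta y)\Delta u\ge c\min(|\Delta u|^2,|\Delta u|)$. In the next four
lemmas $y$ is a subsolution and $k$ is large.

\begin{lemma}\label{lem:cacc}
Suppose that $u\le\Lambda\le k^{1/100}$. For integers $l\ge0$ and
$\ell\ge k^{9/10}$ with $l+\ell\le k$,
\[
 G(l)\le Ck\ell^{-2}\sum_{\deg e_b\le l+\ell}u_b^2 .
\]
\end{lemma}
\begin{proof}
Put $\psi(i)=(i-l)_+/(l+\ell-i)$, and let $i_*<l+\ell$ be the first integer with
$\psi(i_*)\ge\Lambda+2\log k$. Set $\zeta=e^{-\psi}$ in degrees up to $i_*$ and
$\zeta=0$ above. For $i<i_*$ we have $\psi(i+1)-\psi(i)\le2(1+\psi(i))^2/\ell$.
Hence, on edges in $H_{\le i_*}$,
\[
 2\Lambda|\Delta\zeta|\le\zeta_a,\qquad |\Delta\zeta|^2\le C\ell^{-2}\zeta_a .
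\]
Multiply \eqref{eq:sub} by $\zeta_bu_b$ and sum. This gives
\[
 \sum w\,\zeta_aJ(\Delta y)\Delta u+\sum\zeta_bu_bD_b'
 \le\sum w\,J(\Delta y)|\Delta\zeta|u_b .
\]
A term on the right is positive only if $u_b>0$ and $\Delta y=\Delta u>0$. If
$|\Delta\zeta|u_b\le\zeta_a\Delta u/2$, it is absorbed on the left. Otherwise,
for an edge in $H_{\le i_*}$, we have $\Delta u\le2|\Delta\zeta|u_b/\zeta_a\le1$,
and the term is at most $Cw\ell^{-2}u_b^2$. For an edge leaving degree $i_*$,
the term is at most $we^\Lambda\zeta_bu_au_b\le wk^{-2}u_au_b$. Summing the
weights proves the lemma.
\end{proof}

Let $W>0$. Let $\varphi$ be $0$ below $t+W$, be $1$ above $t+2W$, and be linear
between. Let $\chi$ be $1$ in degrees up to $l$, be $0$ from degree $l+\ell$ on,
and be linear between. We apply the preceding section to
\begin{equation}\label{eq:x}
 x=\chi\,\varphi(y).
\end{equation}

\begin{lemma}\label{lem:x}
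Suppose that $l+\ell\le k$, $W\le k^{1/100}$, $1\le\alpha\le k^{1/100}$ and
$q\ge\max(q_0,p(t,l+\ell))$. Suppose also that
\[
 W^{-2}G(l+\ell)+k\ell^{-2}q\le\alpha^2q/k .
\]
Then $\en(x)\le k^{-3/4}q$, and for $Y\in C_c^\infty$,
\[
 \Bigl|\int\dv Y\,d\nu_x\Bigr|\le C\alpha(q/k)^{1/2}
 \Bigl(\sum_{0<x_b<1}\|Ye_b\|^2\Bigr)^{1/2}+Ck^{-1/4}q\Lip(Y).
\]
\end{lemma}
\begin{proof}
We have $|\Delta x|\le|\Delta u|/W+\ell^{-1}$, and $\Delta x=0$ unless an
endpoint lies in the support of $x$. Therefore
\begin{equation}\label{eq:energy}
 \sum w\min(|\Delta x|^2,|\Delta x|/W)\le C\alpha^2q/k,\qquad
 \|[Z',x]\|_2^2\le C(1+W)\alpha^2q/k .
\end{equation}
In setting (E), $\tr(P_xD)\le G(l+\ell)/W$, because $u\ge W$ on the support of
$x$. In setting (P), put $E=Z'-Z$. On $H_{\le k}$ we then have
$\|E\|_2^2+\tr D\le Ck^{d-1}\log^2k=o(k^{-3/4}q)$. In both cases the bound for
$\en(x)$ follows.

By \eqref{eq:first}, it remains to estimate $\sum_j\tr(T_{Y_j}[Z_j,x])$.
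Replacing $Z$ by $Z'$ changes this sum by $\sum_j\tr(E_j[x,T_{Y_j}])$, which is
at most $Ck^{-3/8}q\Lip(Y)$ by \eqref{eq:lip}. The resulting sum is
\[
 -\sum_{b\to a}\Delta x\sum_j\langle Z_j'e_b,e_a\rangle\langle Y_je_a,e_b\rangle .
\]
An edge with $0<|\Delta x|\le(2+W)^{-1}$ has an endpoint at which $0<x<1$. By
Cauchy--Schwarz and \eqref{eq:energy}, these edges give the first term of the
assertion. On the remaining edges with $\Delta x\ne0$,
\[
 |\langle Y_je_a,e_b\rangle|\le(2+W)|\langle[T_{Y_j},x]e_a,e_b\rangle| .
\]
They contribute at most
$(2+W)\|[Z',x]\|_2\|[T_Y,x]\|_2\le Ck^{-1/4}q\Lip(Y)$.
\end{proof}

\begin{lemma}\label{lem:iterate}
For each $0<\eps<1$ there is $\delta>0$ with the following property for large
$k$. If $y\le t+\Lambda$, $0<\Lambda\le k^{1/100}$ and $p(t,k/16)\le\delta k^d$,
then $p(t+\eps\Lambda,k/32)\le q_0$.
\end{lemma}
\begin{proof}
Start with $t_1=t$ and $l_1=\lfloor k/16\rfloor$. For $i\le\log k$, put
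\[
 W_i=\frac{\eps\Lambda}{4i^2},\quad
 \ell_i=\Bigl\lfloor\frac k{128i^2}\Bigr\rfloor,\quad
 t_{i+1}=t_i+2W_i,\quad l_{i+1}=l_i-2\ell_i .
\]
Then $t_i\le t+\eps\Lambda$ and $l_i\ge k/32$. Let $q_i=\max(q_0,p(t_i,l_i))$
for $i\ge1$, and stop if $q_i=0$. Form \eqref{eq:x} with the data
$t_i,W_i,l_{i+1},\ell_i$. By Lemma~\ref{lem:cacc}, the hypothesis of
Lemma~\ref{lem:x} holds with $q=q_i$ and $\alpha=C\eps^{-1}i^4$. As long as
$q_i\le k^d$, Proposition~\ref{prop:small} gives
\[
 p(t_{i+1},l_{i+1})\le\tr x^2\le C\eps^{-1}i^4q_i(q_i/k^d)^{1/(5d)} .
\]
For small $\delta$ and large $k$, induction yields
$q_i\le\max(q_0,\delta e^{-2d(i-1)}k^d)$. At $i=\lfloor\log k\rfloor$ the second
quantity is less than one.
\end{proof}

\begin{lemma}\label{lem:measure}
For all $\delta,C_0>0$ there is $\eta>0$ with the following property for large
$k$. Suppose that $0<W\le k^{1/100}$ and
\[
 G(k/2)\le C_0W^2k^{d-1},\qquad p(t,k/4)\le\tfrac34\dim H_{\le k/4} .
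\]
If $y$ has at most $\eta k^d$ eigenvalues in $(t+W,t+2W)$, then
$p(t+2W,k/16)\le\delta k^d$.
\end{lemma}
\begin{proof}
Otherwise there are counterexamples with $k\to\infty$ and $\eta\to0$. Form
\eqref{eq:x} with $l=\lceil k/3\rceil$ and $l+\ell=\lfloor k/2\rfloor$.
Lemma~\ref{lem:x} applies with $q=\dim H_{\le k}$ and bounded $\alpha$. A unit
vector of degree greater than $k/3$ has mass at most $e^{-ck}$ in
$\{|z|^2<k/4\}$. So for $Y$ supported in that ball,
\[
 \sum_{0<x_b<1}\|Ye_b\|^2\le(\eta k^d+o(1))\|Y\|_\infty^2 .
\]
All hypotheses of Proposition~\ref{prop:large} hold, and its conclusion is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Take $\delta$ from Lemma~\ref{lem:iterate} with $\eps=1/2$. For $j\ge1$, put
$W=4^{-j}\Lambda$ and $t=-4W$. Then $u\le4W$, so Lemma~\ref{lem:cacc} gives
$G(k/2)\le C_0W^2k^{d-1}$ with $C_0$ independent of $j$. Take $\eta$ from
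Lemma~\ref{lem:measure}. The intervals $(-3W,-2W)$ are disjoint as $j$ varies,
so one with $j\le C/\eta$ contains at most $\eta k^d$ eigenvalues. For that $j$
we get $p(-2W,k/16)\le\delta k^d$. Apply Lemma~\ref{lem:iterate} with $-2W$ and
$2W$ in place of $t$ and $\Lambda$. Since $q_0=0$, it gives $y\le-W$ on
$H_{\le k/32}$.
\end{proof}

\section{Step 3: Passage to the limit}

For large $K$, let $h$ be given by Lemma~\ref{lem:dirichlet} with $h=h^-$ on
$M_K$. Constants in this section are independent of $K$.

\subsection{Decay of oscillation}
Define
\[
 \overline s(k)=\log\max_{\Omega_{\le k}}\frac h{h^+},\qquad
 \underline s(k)=\log\min_{M_{\le k}}\frac h{h^-},\qquad
 \osc(k)=\overline s(k)-\underline s(k).
\]
By Proposition~\ref{prop:bergman}, there is $L\ge1$ with
$|\log(h^+/h^-)|\le L\log k$ on $\Omega_{\le k}$ for $k\ge2$. The restriction of
$h$ to $\Omega$ has $\mu\ge d$. So Proposition~\ref{prop:sign} and
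Lemma~\ref{lem:comparison} give $\underline s(K)=0$ and $\osc(K)\le L\log K$.

\begin{proposition}\label{prop:osc}
There is $k_*$ such that $\osc(k)\le16L\log k$ for $k_*\le k\le K$.
\end{proposition}
\begin{proof}
Suppose that $k$ is large and $4L\log k\le\osc(k)\le k^{1/100}$. Let $s_0$ be
the midpoint of $\underline s(k)$ and $\overline s(k)$.

If at least half of the eigenvalues of $\log(h/h^-)$ on $M_{\le k/4}$ are at
least $s_0$, apply Theorem~\ref{thm:C} on $H^-$ to $e^{-\underline s(k)}h$. It
gives $\underline s(k/32)\ge\underline s(k)+c\osc(k)/2$.

Otherwise $h\le e^{s_0}h^-$ on a subspace of $M_{\le k/4}$ of at least half the
dimension. By \eqref{eq:dim}, its intersection with $\Omega$ has dimension at
least $\frac14\dim\Omega_{\le k/4}$. By the min--max principle, at least a
quarter of the eigenvalues of $\log(h/h^+)$ on $\Omega_{\le k/4}$ are at most
$s_0+L\log k\le\overline s(k)-\osc(k)/4$. Theorem~\ref{thm:C} on $H^+$ gives
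$\overline s(k/32)\le\overline s(k)-c\osc(k)/4$.

Since $\osc$ is nondecreasing, we conclude that whenever
$\osc(k)\le k^{1/100}$,
\[
 \osc(k/32)\le\max\bigl((1-c/4)\osc(k),\,4L\log k\bigr).
\]
For large $k$ this carries the bound $\osc(k)\le8L\log k$ from $k$ to $k/32$.
Start at $k=K$, and use monotonicity between consecutive scales.
\end{proof}

Multiply $h$ by a scalar so that $\underline s(k_*)=0$. Then
$\overline s(k)\le16L\log k$ and
$\underline s(k)\ge\overline s(k_*)-16L\log k\ge-17L\log k$ for $k\ge k_*$. Thus,
for some $a$ and all $k\le K$,
\begin{equation}\label{eq:twosided}
 h\ge(k+2)^{-a}h^-\ \text{ on }M_k,\qquad
 h\le(k+2)^ah^-\ \text{ on }\Omega_k .
\end{equation}
On $M_K$ the metric $h$ is a multiple of $h^-$, so the upper bound holds on all
of $M_K$.

\subsection{From forms to the whole module}
\begin{proposition}\label{prop:extend}
After increasing $a$, the upper bound in \eqref{eq:twosided} holds on $M_k$ for
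all $k\le K$.
\end{proposition}
\begin{proof}
The support of $M/\Omega$ has dimension less than $d$. Every nonzero graded
quotient of it contains a shifted copy of $S/\mathfrak p$, for a homogeneous
prime $\mathfrak p$ of dimension less than $d$. Either $S/\mathfrak p=\C$, or it
contains a shifted copy of the module of forms on $V(\mathfrak p)$. By
Propositions~\ref{prop:bergman} and~\ref{prop:sign}, that copy has a tame metric
with $\mu\le d-1$; so does $\C$. By the Noetherian property, $\Omega$ is joined
to $M$ by a finite chain of submodules whose successive quotients have such
metrics.

Let $N'\subset N$ be consecutive terms, and assume the bound on $N'$. Identify
$N/N'$ with the $h^-$-orthogonal complement $N''$ of $N'$ in $N$, and let $g$ be
its metric with $\mu_g\le d-1$. By Lemma~\ref{lem:tame}, $g$ is polynomially
equivalent to $h^-|_{N''}$. In degree $k$, put $\lambda_k=k+k_0$ and
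\[
 h^\#(f'+f'')=\lambda_k^{p}h^-(f')+\lambda_k^{p+q}g(f'') .
\]
We choose $p,q$ large and then $k_0\ge p+q$ large. In this metric $Z$ is block
triangular. Its diagonal blocks have norm at most $C\lambda_k^b$, and its
off-diagonal block has norm at most $C\lambda_k^{b-q/2}$, with $b$ and $C$
independent of $p,q,k_0$. Put $r_k=(\lambda_{k+1}/\lambda_k)^{p+q}$. These
numbers decrease, so the block on $N''$ has
\[
 \mu=r_k\Gamma_g-r_{k-1}R_g\le r_k(d-1)\le d-\tfrac12 .
\]
Also $h\le h^\#$ on $N_K$.

Suppose that $\lambda=\max_{N_{\le K}}h/h^\#>1$. It is attained at some
$f=f'+f''$ of degree $k<K$, with $h^\#(f)=1$. Then
\[
 \lambda h^\#(f')=h(f,f')\le\lambda^{1/2}h(f')^{1/2}
 \le\lambda^{1/2}\lambda_k^{(a-p)/2}h^\#(f')^{1/2},
\]
so $h^\#(f')\le\lambda_k^{a-p}$. Consequently
\[
 h^\#(\mu_{h^\#}f,f)\le d-\tfrac12
 +C\lambda_k^{2b}\bigl(\lambda_k^{(a-p)/2}+\lambda_k^{-q/2}\bigr)<d .
\]
Since $h|_N$ has $\mu\ge d$, this contradicts Lemma~\ref{lem:comparison}. Hence
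$h\le h^\#$ on $N_{\le K}$, and we continue along the chain.
\end{proof}

\begin{proof}[Proof of existence in Theorem~\ref{thm:A}]
The normalized metrics lie between $(k+2)^{-a}h^-$ and $(k+2)^ah^-$ on $M_k$. A
subsequence therefore converges in every degree to a tame metric as
$K\to\infty$. Equation \eqref{eq:main} in degree $k$ involves only degrees
$k-1$, $k$ and $k+1$, so it passes to the limit.
\end{proof}

\section{The classical limit}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By tameness, $|s|\le C\log k$ on $M_{\le3k}$. The operator $y=-s$ is a
subsolution in setting (E). Lemma~\ref{lem:cacc}, with $t$ the least eigenvalue
of $y$ on $M_{\le3k}$, gives
\[
 \sum_{\text{edges in }M_{\le k+1}}w\,(e^{\Delta s}-1)\Delta s\le Ck^{d-1}\log^2k .
\]
The left side of \eqref{eq:HS} is $\sum w(e^{\Delta s/2}-1)^2$, and
$(e^{t/2}-1)^2\le t(e^t-1)$. This proves \eqref{eq:HS}.

For \eqref{eq:row} we work in the metric $h$ and put $\tau_k=\|R|_{M_k}\|$.
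Taking traces in \eqref{eq:main} gives $\tr R|_{M_k}=d\dim M_{<k}$, so
$\tau_k\ge k-C$. Tameness gives $\tau_k\le Ck^C$. Commutativity of the $Z_j$ and
$\Gamma=R+d$ give the identity
\[
 \sum_j(Z_j^*RZ_j+Z_jRZ_j^*)-R(\Gamma+R)=\sum_{i,j}[Z_j^*,Z_i][Z_j^*,Z_i]^*\ge0 .
\]
So on the graph of an eigenbasis of $R$, the eigenvalues $r_b$ are subharmonic:
the weighted sum of $r_a-r_b$ over all neighbours $a$ of $b$ is nonnegative. In
particular $\tau_k$ is nondecreasing, by induction on $k$.

Put $\eta=k^{-1/4}$. By the polynomial bound, $[k,k+k^{4/5}]$ contains an
interval $I$ of length $k^{1/2}$ on which $\tau_l$ varies by a factor of at most
$1+\eta$. Let $\tau=d+\max_I\tau_l$ and $u=(R-(1-3\eta)\tau)_+$. In each degree
of $I$ we have $\eta\tau\le\|u\|\le\tau$.

Take nested intervals in the middle half of $I$, each extending the preceding
one by $\ell=\lfloor k^{2/5}\rfloor$ on both sides. There are at least
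$ck^{1/10}$ of them. So $\tr u^2$ at most doubles from some interval to the
next. Let $\chi$ be the linear cutoff between these two, and put $x=\chi u$.
Since $u$ is subharmonic, $\sum w\,\Delta u\,\Delta(\chi^2u)\le0$. Hence
\[
 \|[Z,x]\|_2^2\le\sum w\,u_au_b|\Delta\chi|^2\le C\tau\ell^{-2}\|x\|_2^2 .
\]

Let $T^{(i)}$ be the tuple of all words of length $i$ in $\tau^{-1/2}Z$, and let
$j=\lfloor k^{1/4}/24\rfloor$. In degrees in $I$, the tuple $\tau^{-1/2}Z$ is
both a row and a column contraction. Telescoping gives
$\|[T^{(i)},x]\|_2\le Ci\ell^{-1}\|x\|_2$ for $i\le j$. The operator
$Q=1-\Gamma/\tau$ lies between $0$ and $1$ in these degrees, and it is at most
$3\eta$ on the range of $x$. Therefore
\[
 \|x\|_2^2-\|T^{(j)}x\|_2^2=\sum_{i<j}\|Q^{1/2}T^{(i)}x\|_2^2
 \le j(6\eta+Cj^2\ell^{-2})\|x\|_2^2\le\tfrac12\|x\|_2^2 .
\]
Thus, in some degree in $I$, the column of words of length $j$ in $Z$ has
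squared norm at least $\tau^j/2$. In the metric $h^-$ that squared norm is at
most $(k+Ck^{4/5})^j$. Tameness gives $\tau^j\le Ck^C(k+Ck^{4/5})^j$, and so
$\tau_k\le\tau\le k+Ck^{4/5}$.
\end{proof}

\section{Uniqueness}

Let $h,h'$ be tame solutions, and write $h'=h(e^y\cdot,\cdot)$. Carry $(M,h)$
to $H^-$ as in Theorem~\ref{thm:B}. By that theorem and \eqref{eq:diag}, $y$ is
a subsolution in setting (P), with $J(t)=e^t-1$. Exchanging $h$ and $h'$
changes the sign of the eigenvalues and multiplies each weight by
$e^{\Delta y}$. It therefore preserves
\[
 G_0(l)=\sum_{\text{edges in }H_{\le l}}w\,(e^{\Delta y}-1)\Delta y ,
\]
and $G\le G_0$ for every threshold.

Let $\Lambda(K)$ be the diameter of the spectrum of $y$ on $H_{\le K}$. By
tameness, $\Lambda(K)\le C\log K$. Put $c_0=1/(20d)$. In the rest of this
section $K$ is large and $\Lambda=\Lambda(K)$.

\begin{lemma}\label{lem:mean}
Suppose that $u=(y-t)_+\le\Lambda$ on $H_{\le K}$, and put
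$\Phi(k)=\frac12k^{-d}\tr u^2|_{H_{\le k}}$. For integers $K^{c_0}\le k\le K/4$,
\begin{equation}\label{eq:mean}
 \Phi(k+1)\ge(1-Ck^{-6/5})\Phi(k)+ck^{-d-1}\sum_{l\le k}G(l)
 -C\Lambda k^{-2}\Phi(4k).
\end{equation}
\end{lemma}
\begin{proof}
Multiply \eqref{eq:sub} by $u_b$ and sum over degrees at most $l$. This gives
$\sum w\,J(\Delta y)u_b\ge G(l)$, where the sum is over edges leaving degree
$l$. Put $v=u^2/2$. When $u_b>0$ we have $\Delta y\le\Delta u$, with equality if
either is positive. The inequality $e^t(1-t)\le1$ then gives
$J(\Delta y)-\Delta u\le J(\Delta y)\Delta u$. By convexity,
\[
 J(\Delta y)u_b\le\Delta v+\Lambda J(\Delta y)\Delta u ,
\]
and this also holds when $u_b=0$.

Put $Q_l=\tr(R_hv)|_{H_l}$. Since $\Gamma_h=R_h+d$, the sum of $w\,\Delta v$
over edges leaving degree $l$ is $Q_{l+1}-Q_l-d\tr v|_{H_l}$. Summation over
$l\le k$ yields
\[
 Q_{k+1}\ge d\tr v|_{H_{\le k}}+\sum_{l\le k}G(l)-\Lambda G(k+1).
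\]
By \eqref{eq:row}, $Q_{k+1}\le(k+Ck^{4/5})\tr v|_{H_{k+1}}$. By
Lemma~\ref{lem:cacc}, $G(k+1)\le Ck^{d-1}\Phi(4k)$. Rearranging gives
\eqref{eq:mean}.
\end{proof}

\begin{proof}[Proof of uniqueness in Theorem~\ref{thm:A}]
Fix $0<\eps<1$. We claim that
\begin{equation}\label{eq:gain}
 \Lambda(K^{c_0})\le6\eps\Lambda(K)\qquad\text{for all large }K.
\end{equation}
We may assume that $\Lambda>0$. First let $t$ be the least eigenvalue of $y$ on
$H_{\le K}$, so that $G=G_0$ and $\Phi\le C\Lambda^2$. Summing \eqref{eq:mean}
over $K^{1/2}\le k\le K/4$ gives $\sum k^{-d}G_0(k/2)\le C\Lambda^2$. So some
$k$ in this range satisfies
\[
 G_0(k/2)\le C\Lambda^2k^{d-1}/\log K .
\]

Let $y_0$ be a median eigenvalue of $y$ on $H_{\le k/4}$. Take $\delta$ from
Lemma~\ref{lem:iterate}, and $\eta$ from Lemma~\ref{lem:measure} with $C_0=1$.
Divide $[y_0,y_0+\eps\Lambda]$ into a fixed large number of intervals of equal
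length $W$. One of them, other than the first, contains at most $\eta k^d$
eigenvalues on $H_{\le k}$. For large $K$ we have $G_0(k/2)\le W^2k^{d-1}$.
Lemma~\ref{lem:measure} gives $p(y_0+\eps\Lambda,k/16)\le\delta k^d$, and
Lemma~\ref{lem:iterate} then gives
\[
 p(y_0+2\eps\Lambda,k/32)\le k^{d-1/5} .
\]

Now take $t=y_0+2\eps\Lambda$, and let $\Phi^*$ be the maximum of $\Phi$ on
$[K^{c_0},k/32]$. On $[k/128-1,k/32]$ we have $\Phi\le C\Lambda^2k^{-1/5}$. Below
that interval, iteration of \eqref{eq:mean} gives
$\Phi\le C\Lambda^2k^{-1/5}+C\Lambda K^{-c_0}\Phi^*$. Hence
$\Phi^*\le C\Lambda^2K^{-1/10}$. It follows that
\[
 \tr u^2|_{H_{\le K^{c_0}}}\le C\Lambda^2K^{-1/20}\le\eps^2\Lambda^2 ,
\]
so $y\le y_0+3\eps\Lambda$ on $H_{\le K^{c_0}}$. Exchanging $h$ and $h'$, with
the same $k$, gives $y\ge y_0-3\eps\Lambda$ there. This proves \eqref{eq:gain}.

Choose $6\eps=c_0/2$. Then $\Lambda(K)/\log K$ at least doubles when a large $K$
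is replaced by $K^{1/c_0}$. This ratio is bounded, so $\Lambda$ vanishes
identically. Thus $y$ is a scalar.
\end{proof}

\section{Symmetries and the role of the hypotheses}

Let $h_V$ denote the tame solution on $A$ with $h_V(1)=1$.

\begin{corollary}
A unitary map carrying $V$ onto $V'$ identifies $h_V$ with $h_{V'}$. For any two
irreducible cones, $h_{V\times V'}=h_V\otimes h_{V'}$.
\end{corollary}
\begin{proof}
Equation \eqref{eq:main} and tameness are invariant under unitary changes of
coordinates. Tensor products of tame metrics are tame, and $\mu$ is additive
under tensor products. Apply uniqueness.
\end{proof}

The last two examples show that irreducibility and reducedness cannot simply be
dropped.

\begin{example}[Two lines]
On $\C[x,y]/(xy)$, make the monomials orthogonal. For $0<a<1$, put $h(1)=1$ and
\[
 h(x^k)=a(a+1)\cdots(a+k-1),\qquad h(y^k)=(1-a)(2-a)\cdots(k-a).
\]
Each of these metrics is tame and satisfies \eqref{eq:main} with $d=1$. So
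uniqueness fails.
\end{example}

\begin{example}[A double line]
The module $\C[x,y]/(x^2)$ is pure of dimension one, and its Fock quotient
metric has bounded commutators. Nevertheless no graded metric satisfies
\eqref{eq:main}.

Suppose that one does. In degree $k$, let $f_k$ be a unit vector in the
submodule $(x)$, for $k\ge1$, and let $e_k$ be a unit vector orthogonal to
$(x)$. Put
\[
 a_k=|\langle ye_k,e_{k+1}\rangle|^2,\qquad
 b_k=|\langle xe_k,f_{k+1}\rangle|^2>0,\qquad
 c_k=\|yf_k\|^2,
\]
and let $\sigma_k=\sum_{i\le k}(b_i+|\langle ye_i,f_{i+1}\rangle|^2)$. Summing
the diagonal entries of \eqref{eq:main} gives $a_k=k+1-\sigma_k>0$ and
$c_{k+1}=k+1+\sigma_k$. Commutativity gives $b_{k+1}a_k=b_kc_{k+1}$. Thus $b_k$
increases and $\sigma_k\ge(k+1)b_0$. Therefore
$b_{k+1}/b_k\ge(1+b_0)/(1-b_0)$, and $b_k$ grows exponentially. This contradicts
$\sigma_k<k+1$.
\end{example}

\end{document}
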